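\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{First-order melting of the density-wave insulator of ultracold bosons coupled to a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of the two-dimensional (2D) Bose-Hubbard model with a cavity-mediated global interaction. The hopping is arbitrary, and neither the short-range fluctuations nor the cavity is treated approximately. Mean-field and projection operator calculations allow the charge-density-wave (CDW) insulator to turn continuously into a supersolid when its particle or hole gap closes. We prove that this cannot happen at any point on the side of a lobe where the gap edge has a nonzero derivative with respect to the cavity field. The CDW is lost while its gap is still open, and the sublattice imbalance jumps. For each hopping, the exceptional points lie in a set of chemical potentials of measure zero, which is the same for all cavity couplings. The result rests on a non-perturbative property of the 2D Bose-Hubbard model that we also prove: its compressibility is unbounded near both edges of every insulating lobe. The lobe tips and the size of the jump are not determined.
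\end{abstract}

\maketitle

\section{Introduction}

Bosons in an optical lattice realize the Bose-Hubbard model and its transition between a Mott insulator (MI) and a superfluid (SF) \cite{fisher}. When the lattice is placed in a high-finesse cavity, scattered photons add an interaction of infinite range that favors a checkerboard density pattern. Two more phases then appear, a charge-density-wave (CDW) insulator and a supersolid (SS). All four have been observed \cite{landig}.

The two-dimensional (2D) phase diagram has been computed by mean-field theory \cite{dogra,sundar,himbert}, dynamical mean-field theory \cite{panas} and quantum Monte Carlo (QMC) \cite{flottat,wang}. The hard-core chain is exactly solvable \cite{igloi}. Most recently, Sen, Deb and Sengupta \cite{sen} included short-range fluctuations through a Schrieffer-Wolff transformation of second order in the hopping, with the cavity at mean-field level. They found larger Mott lobes and a wider SS region next to the CDW lobes. In the mean-field picture, which their calculation refines, the CDW can meet the SS along a line of continuous transitions where a particle or a hole becomes gapless \cite{dogra}. QMC finds a continuous transition at fixed commensurate density, that is, at the tip of a lobe \cite{flottat,wang}, and density jumps for some parameters \cite{flottat}. To our knowledge, there is no exact result on the order of the 2D transition along the sides of the lobes.

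A continuous transition becomes first order if a quantity with divergent susceptibility is coupled to a global mode. This mechanism is due to Larkin and Pikin \cite{larkin}, and H\"ormann \cite{hormann} has recently applied it to magnets in a cavity, taking the critical behavior of the bare matter as input. For bosons, the input would be the compressibility at the edge of a lobe. It is expected to diverge logarithmically in 2D, because the added particles should form a dilute Bose gas \cite{fisher,schick}. However, the rigorous dilute-gas theory \cite{ly} starts from the vacuum, and the rigorous results on bosonic insulators known to us \cite{ffu,alssy} concern small hopping or hard-core particles. The CDW borders on the SS at intermediate hopping, where these methods do not apply.

In this work, we supply this input at arbitrary hopping. There are three main results. First, for the 2D Bose-Hubbard model in any staggered field, including zero, we prove that the compressibility is unbounded near both edges of every insulating lobe (Theorem~\ref{th1}). The only hypothesis is the charge gap that defines the insulator.

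Second, we prove that a CDW ground state of the cavity model never reaches a gap edge that has a nonzero derivative with respect to the cavity field. It ends earlier, with a jump of the sublattice imbalance (Theorem~\ref{th2}). Quantum fluctuations therefore change the order of the CDW-SS transition, in addition to shifting it as found in Ref.~\cite{sen}.

Third, we show that for each hopping the exceptions are confined to a set of chemical potentials of measure zero, whatever the cavity coupling (Corollary~\ref{cor}).

Several of our tools are borrowed. Positivity of two rotated copies of the Bose-Hubbard model is due to Miyao \cite{miyao}. It follows the method of Ginibre and Lebowitz \cite{ginibre}, and was recently used for the Gutzwiller functional \cite{farhat}. We also use Ward identities as in Aizenman and Simon \cite{as}, the Chebyshev argument of Carne \cite{carne}, and Lee-Yang methods \cite{newman,ls,bb}. We derive the versions we need. The new step is a bound on the interaction of two added bosons that involves no quasiparticle ansatz and no small parameter in the Hamiltonian.

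The plan of the paper is as follows. Section~\ref{secham} defines the model and its insulating phases. Section~\ref{secform} develops the formalism and obtains the equation of state near a lobe edge. Section~\ref{secorder} determines the order of the transition, and Sec.~\ref{secdisc} discusses the results. The appendices contain three auxiliary proofs.

\section{Hamiltonian and its insulating phases}
\label{secham}

Consider a periodic square lattice with $N_0=L^2$ sites, where $L\ge4$ is even. Let $(-1)^x=+1$ on sublattice $A$ and $-1$ on sublattice $B$, and let $|x-y|$ be the graph distance. The cavity Hamiltonian of Ref.~\cite{sen} is
\begin{align}
H_c&=H(0)-\mu\hat N-VN_0\Phi^2,\qquad \Phi=\frac1{N_0}\sum_x(-1)^xn_x,\\
H(h)&=-J\sum_{\langle xy\rangle}(b_x^\dagger b_y+{\rm h.c.})+\frac U2\sum_xn_x(n_x-1)-hN_0\Phi .
\end{align}
Here $n_x=b_x^\dagger b_x$, $\hat N=\sum_xn_x$, $J>0$ and $0<V<U$. The imbalance is $\delta n=2\Phi$. We set $\hbar=1$ and fix a unit of energy.

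Let $-N_0P_L(\mu,h)$ be the ground state energy of $H(h)-\mu\hat N$. Its standard thermodynamic limit, the pressure $P(\mu,h)$, is jointly convex and even in $h$. The pressure of the cavity model is exactly
\begin{equation}
P_c(\mu)=\max_h\Big[P(\mu,h)-\frac{h^2}{4V}\Big].\label{pc}
\end{equation}
We call the maximizers \emph{equilibrium fields}. As $L\to\infty$, the ground state distribution of $V\delta n$ concentrates on them. Reductions of this kind are well known \cite{bog,zueco}, and Appendix~\ref{appa} gives a short proof.

By the Perron-Frobenius theorem, $H(h)$ has a unique $N$-particle ground state $\Omega_N$, which is positive in the occupation basis. Let $E(N)$ be its energy, and define
\begin{equation}
\mu_+^L=E(N+1)-E(N),\qquad \mu_-^L=E(N)-E(N-1),\qquad \Delta_L=\mu_+^L-\mu_-^L .
\end{equation}
We call $(h,\mu)$ \emph{insulating} if there are $\Delta>0$ and, for all large $L$, a number $N=N_L\ge1$ such that
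\begin{equation}
\mu_-^L+\Delta/2\le\mu\le\mu_+^L-\Delta/2 .
\end{equation}
We shall see that the insulating points form an open set. Its components are the \emph{lobes}. We shall also see that $N/N_0$ and $\mu_\pm^L$ converge to a density $\rho$ and to \emph{edges} $\mu_\pm(h)$. A tip of a lobe, where the edges meet, does not count as an edge point. An insulating equilibrium field describes the MI if $h=0$ and a CDW otherwise.

By the Hellmann-Feynman theorem, $-\partial_h\mu_+^L$ is the change of $\langle N_0\Phi\rangle$ when one boson is added. An edge thus has nonzero slope when the added particle or hole prefers one sublattice. For example, at $J=0$ the CDW with occupations $(2,1)$ has $\mu_\pm=U\pm h$ for $0<h<U/2$.

\section{Formalism and equation of state near a lobe edge}
\label{secform}

This section concerns $H(h)$ alone. We derive correlation inequalities in Sec.~\ref{secineq} and apply them to one and two added bosons in Secs.~\ref{secone} and \ref{sectwo}. We pass to a finite density of added bosons in Sec.~\ref{secmany}.

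\subsection{Formalism}
\label{secineq}

Fix $N\ge1$, let $\langle\cdot\rangle$ be the expectation in $\Omega=\Omega_N$, and put
\begin{equation}
K=H(h)-E(N)-\mu(\hat N-N),\qquad O(t)=e^{tK}Oe^{-tK}.
\end{equation}
Products of such operators are time ordered. For space-time points $1,\dots,4$, define $G(1,3)=\langle b(1)b^\dagger(3)\rangle\ge0$ and
\begin{equation}
M=\langle b(1)b(2)b^\dagger(3)b^\dagger(4)\rangle,\qquad D=G(1,3)G(2,4),\qquad X=G(1,4)G(2,3).
\end{equation}
Operators at equal times may be taken in any order, provided the same order is used in $M$, $D$ and $X$.

\begin{lemma}\label{l1}
$E(N)$ is strictly convex in $N$, and $|D-X|\le M\le D+X$.
\end{lemma}

\emph{Proof.} Introduce a second copy $\tilde b$ and write $b=(u+iv)/\sqrt2$, $\tilde b=(u-iv)/\sqrt2$ on each site. The quadratic terms of the doubled Hamiltonian keep their form, while
\begin{equation}
b^{\dagger2}b^2+\tilde b^{\dagger2}\tilde b^2=\tfrac12\big(u^{\dagger2}u^2+v^{\dagger2}v^2+4u^\dagger u\,v^\dagger v-u^{\dagger2}v^2-v^{\dagger2}u^2\big).
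\end{equation}
All off-diagonal elements in the $(u,v)$ occupation basis are therefore nonpositive. The states with $2N$ bosons that are symmetric under exchange of the copies are those with an even number of $v$ bosons. Hopping and pair conversion connect all basis states of this sector. Its ground state is thus unique and has positive coefficients.

This ground state is proportional to $\Omega_{N+k}\otimes\Omega_{N-k}+\Omega_{N-k}\otimes\Omega_{N+k}$, where $k\ge0$ minimizes $E(N+k)+E(N-k)$. View it as a polynomial in the creation operators, and substitute $u_x^\dagger=\cos\theta$, $v_x^\dagger=\sin\theta$. The result is proportional to $\cos2k\theta$. By positivity it has no zero for $0<\theta<\pi/2$, so $k=0$. Uniqueness now gives strict convexity.

We have also shown that $\Omega\otimes\Omega$ is positive in this basis. The doubled evolution operator and $u,v,u^\dagger,v^\dagger$ have nonnegative matrix elements. Hence
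\begin{align}
0&\le2\langle u(1)u(2)v^\dagger(3)v^\dagger(4)\rangle=D+X-M,\nonumber\\
0&\le2\langle u(1)v(2)u^\dagger(3)v^\dagger(4)\rangle=M+D-X .
\end{align}
Exchanging $3$ and $4$ in the second line completes the proof. $\square$

By convexity, $K\ge0$ for $\mu_-^L\le\mu\le\mu_+^L$. We shall use the inequalities in the forms
\begin{gather}
|M-D|\le X,\label{ineq1}\\
0\le W\equiv D+X-M\le2\min(D,X).\label{ineq2}
\end{gather}

\subsection{One added boson}
\label{secone}

From now on $\mu=\mu_+^L$ unless stated otherwise. For the hole edge, take $\mu=\mu_-^L$ and exchange $b$ and $b^\dagger$. Since Eq.~\eqref{ineq1} is two-sided, every step carries over. The symbol $C$ denotes constants that depend only on $J$, $U$, upper bounds on $|h|$ and $N/N_0$, and a lower bound on $\Delta_L$. For $t\ge0$, let
\begin{equation}
G_t(x,y)=\langle b_xe^{-tK}b_y^\dagger\rangle,\qquad m(t)=\frac1{N_0}\sum_{x,y}G_t(x,y),\qquad\gamma_t(r)=\max_xG_t(x+r,x).
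\end{equation}
The kernel $G_t$ is symmetric and invariant under translations that preserve the sublattices. Its row sums therefore take two values, whose mean is $m(t)$.

\begin{lemma}\label{l2}
Let $C_0=4(2UN/N_0+|h|)/\Delta_L$. Then
\begin{enumerate}
\item[(i)] $m(t)$ is nonincreasing, and $1/2\le m(t)\le C_0/2$;
\item[(ii)] $|\partial_h\mu_\pm^L|\le C_0$;
\item[(iii)] $\sum_r|r|^k\gamma_t(r)\le Ct^{k/2}$ for $0\le k\le4$, integer $t\ge1$ and $L\ge4\lceil\sqrt t\,\rceil$.
\end{enumerate}
\end{lemma}

\emph{Proof.} (i) Let $a=\sum_xb_x$, and for the moment put $\mu$ at the center of the gap. Then
\begin{equation}
\langle aKa^\dagger\rangle+\langle a^\dagger Ka\rangle=\langle[a,[K,a^\dagger]]\rangle=2UN-(4J+\mu)N_0 .
\end{equation}
We have $K\ge\Delta_L/2$ in the sectors $N\pm1$, and $\mu\ge E(1)-E(0)\ge-4J-|h|$ by convexity. Thus
\begin{equation}
\langle aa^\dagger\rangle+\langle a^\dagger a\rangle\le C_0N_0/2.\label{sumrule}
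\end{equation}
Since $\langle aa^\dagger\rangle\ge N_0$, this also gives $C_0\ge2$, so $\Delta_L$ is bounded above.

Return to the edge. As $K\ge0$, the function $m$ is nonincreasing and at most $C_0/2$. The row sums and the operator norm of $G_t$ are then at most $C_0$. Next, insert $\hat N-N=1$ at an intermediate time and apply Eq.~\eqref{ineq1} to each $b_z^\dagger b_z$:
\begin{equation}
G_{t+t'}(x,y)\le\sum_zG_t(x,z)G_{t'}(z,y).
\end{equation}
The largest row sum of $G_t$ is therefore submultiplicative. It does not tend to zero, because $G_t(x,y)\to\psi_x\psi_y$ with $\psi_x=\langle\Omega_{N+1}|b_x^\dagger|\Omega\rangle>0$. It is thus at least $1$ for all $t$, which gives $m(t)\ge1/2$.

(ii) In Eq.~\eqref{ineq1}, put $b_x^\dagger b_x$ at time zero and send the other two times to $\pm\infty$. This gives $|\langle n_x\rangle_{N+1}-\langle n_x\rangle_N|\le\psi_x^2$. Now use $\sum_x\psi_x^2\le\|G_0\|\le C_0$ and the Hellmann-Feynman theorem.

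Part (iii) is proved in Appendix~\ref{appb}. $\square$

By (ii), $\Delta_L^2$ is locally Lipschitz in $h$, uniformly in $L$. A gap at $h$ therefore persists, with the same $N$, in an $L$-independent neighborhood of $h$. In that neighborhood the $\mu_\pm^L$ are uniformly Lipschitz. In particular, the insulating set is open. Below we work at an insulating point, and $C_0$ stands for an $L$-independent upper bound.

\subsection{Two added bosons}
\label{sectwo}

Let $M_T$ and $W_T$ be the functions $M$ and $W$ for two bosons created at $y_1,y_2$ at time $0$ and removed at $x_1,x_2$ at time $T$. Define
\begin{equation}
w(T)=\frac1{N_0}\sum_{x_1,x_2,y_1,y_2}W_T .
\end{equation}
The ratio $w(T)/T$ plays the role of an effective coupling at time scale $T$. We show that it becomes arbitrarily small.

\begin{lemma}\label{l3}
For every $\epsilon>0$ and integer $t_*\ge1$ there is a finite, $L$-independent set of integers $T\ge t_*$ with the following property. For each large $L$, one of its members satisfies $w(T)\le\epsilon T$.
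\end{lemma}

The idea is to keep the bosons apart by a Jastrow factor, which costs little in 2D. We evaluate this trial state at a short time, before the bosons can meet, and extrapolate to time $T$ by convexity. All times in the proof are integers, and $L$ is large compared with all other lengths.

\emph{Step 1: separated points.} Suppose that
\begin{equation}
d\equiv\max(|x_1-y_1|,|x_2-y_2|)\ge\max(|x_1-y_2|,|x_2-y_1|).
\end{equation}
Then the four points have diameter at most $2d$. Use $W\le2D$ and sum over the displacements $y_1-x_1$ and $y_2-x_2$. For $d\ge1$, at most $Cd^2$ positions of $x_2$ are possible. In the opposite case use $W\le2X$ in the same way. If the diameter is at least $R>0$, we may insert a factor $(2d/R)^2$. Lemma~\ref{l2}(iii) with $k=4$ then gives, at fixed $x_1$,
\begin{equation}
\sum_{x_2,y_1,y_2:\ {\rm diam}\ge R}W_\tau\le C\tau^2/R^2.\label{tail}
\end{equation}

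\emph{Step 2: localization.} Tile the lattice by $2\times2$ plaquettes. All trial functions will be constant on each plaquette, in each of their arguments. For such a function $\phi$ of $j=1$ or $2$ sites, the two row sums of $G_\tau$ occur with equal weight. Hence
\begin{equation}
(\phi,G_\tau^{\otimes j}\phi)=m(\tau)^j\|\phi\|^2-{\cal D}_\tau(\phi),\qquad
{\cal D}_\tau(\phi)=\frac12\sum_{{\bf x},{\bf y}}G_\tau^{\otimes j}({\bf x},{\bf y})[\phi({\bf x})-\phi({\bf y})]^2\le C\tau\|\nabla\phi\|^2.\label{dir}
\end{equation}
The norms are $\ell^2$ norms, and $\nabla$ is the lattice gradient. The inequality follows from $\|\phi(\cdot+{\bf r})-\phi\|\le|{\bf r}|\,\|\nabla\phi\|$ and Lemma~\ref{l2}(iii).

Let $\ell$ be a multiple of $8$. Let $\eta$ equal $1$ on a square of side $\ell$ and fall linearly, plaquette by plaquette, to zero over a further distance $\ell$. Then $\|\eta\|^2$ is of order $\ell^2$ and $\|\nabla\eta\|^2\le C$. With $m_\eta(\tau)=(\eta,G_\tau\eta)$, Eq.~\eqref{dir} gives
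\begin{equation}
1-C\tau/\ell^2\le\frac{m_\eta(\tau)}{m(\tau)\|\eta\|^2}\le1.\label{meta}
\end{equation}
For symmetric $\phi\ge0$, define
\begin{equation}
Q_\tau(\phi)=\sum\phi(x_1,x_2)M_\tau\,\phi(y_1,y_2)=2(\phi,G_\tau^{\otimes2}\phi)-\sum\phi(x_1,x_2)W_\tau\,\phi(y_1,y_2).\label{Q}
\end{equation}
Both $m_\eta(\tau)$ and $Q_\tau(\phi)$ are diagonal matrix elements of $e^{-\tau K}$. They are therefore log-convex and nonincreasing in $\tau$.

Now take $\phi=\phi_0\equiv\eta\otimes\eta$. Since $W\ge0$, the last sum in Eq.~\eqref{Q} only decreases if we keep the terms with $x_1$ in the central square of side $\ell/2$ and diameter below $\ell/4$. All four factors of $\eta$ equal $1$ in these terms. Equation~\eqref{tail} then yields
\begin{equation}
w(T)\le\frac4{\ell^2}\big[2m_\eta(T)^2-Q_T(\phi_0)\big]+\frac{CT^2}{\ell^2}.\label{wloc}
\end{equation}

\emph{Step 3: the Jastrow factor.} Let $\Gamma$ and $p$ be large integers, and suppose that $T=\Gamma t\le\ell^2/p$. The constants below do not depend on $\Gamma$ or $p$. Put
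\begin{equation}
R_1=\Gamma^{1/8}\sqrt t,\qquad R_2=\Gamma^{3/8}\sqrt t,\qquad\lambda=(\ln\Gamma)^{-1/2}.
\end{equation}
Let $r$ be the distance between the centers of the plaquettes containing $x_1$ and $x_2$. Set $\chi=0$ for $r\le R_1$, $\chi=1$ for $r\ge R_2$, and $\chi=\ln(r/R_1)/\ln(R_2/R_1)$ in between. Take $\phi=\chi\phi_0$.

In 2D, the sum of $|\nabla\chi|^2$ over the relative coordinate is at most $C/\ln(R_2/R_1)=4C\lambda^2$. Also $R_2^2=\Gamma^{-1/4}T$. It follows that
\begin{equation}
\|\nabla\phi_0\|^2\le C\ell^2,\qquad\|\nabla(\phi_0-\phi)\|^2\le C\lambda^2\ell^2,\qquad
\|\phi\|^2=(1-\beta)\|\phi_0\|^2,\quad0\le\beta\le C\lambda T/\ell^2.
\end{equation}
The Schwarz inequality for the nonnegative form ${\cal D}_\tau$ gives $|{\cal D}_\tau(\phi)-{\cal D}_\tau(\phi_0)|\le C\lambda\tau\ell^2$. Also $\beta{\cal D}_\tau(\phi_0)\le C\lambda\tau\ell^2$. Equation~\eqref{dir} therefore gives
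\begin{equation}
(\phi,G_\tau^{\otimes2}\phi)=(1-\beta)m_\eta(\tau)^2+O(\lambda\tau\ell^2).
\end{equation}
On the support of $\phi$ we have $|x_1-x_2|\ge R_1/2$. For $\tau\le2t$, Eq.~\eqref{tail} thus bounds the last sum in Eq.~\eqref{Q} by $C\ell^2t^2/R_1^2\le C\lambda t\ell^2$. By Eq.~\eqref{meta} and Lemma~\ref{l2}(i), $m_\eta(\tau)$ is of order $\ell^2$ for $\tau\le2T$. We obtain
\begin{equation}
\ln Q_\tau(\phi)=\ln\big[2(1-\beta)m_\eta(\tau)^2\big]+O(\lambda t/\ell^2),\qquad\tau=t,\,2t.\label{short}
\end{equation}

\emph{Step 4: extrapolation.} Define the decay rate
\begin{equation}
\sigma(\tau)=\frac1\tau\ln\frac{m_\eta(\tau)}{m_\eta(2\tau)}.
\end{equation}
It is nonnegative and nonincreasing. Log-convexity gives
\begin{align}
\ln Q_T(\phi)&\ge\ln Q_{2t}(\phi)+(\Gamma-2)\big[\ln Q_{2t}(\phi)-\ln Q_t(\phi)\big],\nonumber\\
\ln m_\eta(T)&\le\ln m_\eta(2t)-(T-2t)\sigma(T).
\end{align}
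Moreover $Q_T(\phi_0)\ge Q_T(\phi)$, because $M_T\ge0$ and $0\le\phi\le\phi_0$. We insert Eq.~\eqref{short} and note that $\ln(1-\beta)$ cancels inside the square bracket. This gives
\begin{equation}
\ln\frac{Q_T(\phi_0)}{2m_\eta(T)^2}\ge-2T[\sigma(t)-\sigma(T)]-\frac{C\lambda T}{\ell^2}.
\end{equation}
With $1-e^{-s}\le s$, Eq.~\eqref{wloc} becomes
\begin{equation}
\frac{w(T)}T\le C\Big\{\ell^2[\sigma(t)-\sigma(T)]+\lambda+\frac1p\Big\}.\label{wfinal}
\end{equation}

\emph{Step 5: choice of scales.} The total decrease of $\ln m$ is at most $\ln C_0$. Among the times $2^it_*$ with $0\le i\le\lceil p\Gamma^p\ln C_0\rceil$, there is thus one, $t_0$, with
\begin{equation}
\ln\frac{m(t_0)}{m(2t_0)}\le\frac1{p\Gamma^p}.
\end{equation}
Put $t_j=\Gamma^jt_0$, and let $\ell$ be the smallest multiple of $8$ with $\ell^2\ge pt_p$. Equation~\eqref{meta} gives $\sigma(t_0)\le C/\ell^2$. Since $\sigma\ge0$, some $j$ with $0\le j<p$ satisfies
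\begin{equation}
\sigma(t_j)-\sigma(t_{j+1})\le\frac C{p\ell^2}.
\end{equation}
Take $t=t_j$ and $T=t_{j+1}$. Equation~\eqref{wfinal} gives $w(T)/T\le C(\lambda+1/p)$, which is below $\epsilon$ for large $\Gamma$ and $p$. Only finitely many values of $T$ and $\ell$ can occur. This proves Lemma~\ref{l3}. $\square$

\subsection{Equation of state}
\label{secmany}

\begin{theorem}\label{th1}
Let $J,U>0$, and let $(h,\mu)$ be insulating. Then $N/N_0\to\rho$ and $\mu_\pm^L\to\mu_\pm$, and $P(\cdot,h)$ is affine with slope $\rho$ on $[\mu_-,\mu_+]$. The excess pressures
\begin{equation}
\Pi_\pm(\nu)=P(\mu_\pm\pm\nu,h)-P(\mu_\pm,h)\mp\rho\nu
\end{equation}
satisfy
\begin{equation}
\limsup_{\nu\downarrow0}\Pi_\pm(\nu)/\nu^2=\infty.\label{main1}
\end{equation}
In particular, the change of density divided by the distance $\nu$ from the edge is unbounded as $\nu\downarrow0$.
\end{theorem}

\emph{Proof.} We treat the particle edge. Let $m_k(T)=\langle a^ke^{-TK}a^{\dagger k}\rangle$ and
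\begin{equation}
F_n(s;T)=\sum_{k=0}^n\binom nk^2m_k(T)s^k.\label{F}
\end{equation}
Appendix~\ref{appc} shows that all zeros of this polynomial are real and negative. Thus $F_n=\prod_j(1+\alpha_js)$ with $\alpha_j>0$. Comparing coefficients gives
\begin{equation}
\sum_j\alpha_j=n^2m_1,\qquad\sum_j\alpha_j^2=n^4\big[m_1^2-\tfrac12(1-1/n)^2m_2\big].
\end{equation}
By definition, $m_1=N_0m(T)$ and $2m_1^2-m_2=N_0w(T)$. From $y-y^2/2\le\ln(1+y)\le y$ we get, for $s>0$,
\begin{equation}
\liminf_{n\to\infty}\ln F_n(s/n^2;T)\ge N_0\big[sm(T)-\tfrac14s^2w(T)\big],\qquad\ln F_n(s/n^2;0)\le N_0sm(0).\label{Fbounds}
\end{equation}

Let $\Pi_L(\nu)=P_L(\mu_+^L+\nu,h)-P_L(\mu_+^L,h)-\nu N/N_0$. By the definition of $P_L$, we have $K\ge\nu k-N_0\Pi_L(\nu)$ in the sector with $N+k$ bosons. Comparing term by term gives
\begin{equation}
F_n(s;T)\le e^{TN_0\Pi_L(\nu)}F_n(se^{-\nu T};0).
\end{equation}
Together with Eq.~\eqref{Fbounds}, this yields
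\begin{equation}
T\,\Pi_L(\nu)\ge s\big[m(T)-e^{-\nu T}m(0)\big]-\tfrac14s^2w(T).
\end{equation}
Choose $T$ from Lemma~\ref{l3}, $\nu=\ln(2C_0)/T$ and $s=1/(2\epsilon T)$. The square bracket is at least $1/4$ by Lemma~\ref{l2}(i). Hence
\begin{equation}
\Pi_L(\nu)\ge\frac1{16\epsilon T^2}=\frac{\nu^2}{16\epsilon\ln^2(2C_0)}.\label{PiL}
\end{equation}

Take any sequence of sizes along which the bounded quantities $N/N_0$ and $\mu_\pm^L$ converge. The pressure $P$ is affine between the two limiting edges. For given $\epsilon$ and $t_*$, one value of $T$ occurs for infinitely many of these sizes, so Eq.~\eqref{PiL} passes to the limit. Since $\epsilon$ and $t_*$ are arbitrary, Eq.~\eqref{main1} follows. It shows that the limiting edges are the endpoints of the maximal affine piece of $P(\cdot,h)$ containing $\mu$. The limits are therefore independent of the chosen sequence. $\square$

\section{Order of the transition}
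\label{secorder}

We now restore the cavity. By Lemma~\ref{l2}(ii), the edges $\mu_\pm(h)$ are locally Lipschitz and hence differentiable almost everywhere.

\begin{theorem}\label{th2}
Let $J>0$ and $0<V<U$. Suppose that the edge $\mu_+$ of a lobe has derivative $q\ne0$ at $h$.
\begin{enumerate}
\item[(a)] The field $h$ is not an equilibrium field at $\mu=\mu_+(h)$.
\item[(b)] Suppose that $h$ is an equilibrium field at some $\mu_0$ with $\mu_-(h)<\mu_0<\mu_+(h)$. Then it remains one up to a value $\mu_c<\mu_+(h)$ and ceases to be one above $\mu_c$. For $\mu$ just above $\mu_c$, all equilibrium fields stay a fixed distance from $\pm h$. Thus $|\delta n|$ jumps at $\mu_c$.
\item[(c)] For a given lobe and all but countably many $V$, the density also jumps at $\mu_c$.
\end{enumerate}
The corresponding statements hold for the edge $\mu_-$.
\end{theorem}

\emph{Proof.} (a) Write $\mu_+=\mu_+(h)$, and suppose that $h$ is an equilibrium field there. Equation~\eqref{pc} gives, for every $\delta$,
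\begin{equation}
P(\mu_+,h+\delta)+P(\mu_+,h-\delta)\le2P(\mu_+,h)+\frac{\delta^2}{2V}.\label{stab}
\end{equation}
For small $\nu>0$ choose $\delta=4\nu/q$. Then $\mu_+(h+\delta)\ge\mu_++2\nu$ and $\mu_-(h+\delta)\le\mu_+$. Both $\mu_+$ and $\mu_++2\nu$ thus lie on the density plateau at field $h+\delta$, so that
\begin{equation}
P(\mu_++2\nu,h+\delta)=P(\mu_+,h+\delta)+2\rho\nu .
\end{equation}
Joint convexity gives
\begin{equation}
2P(\mu_++\nu,h)\le P(\mu_++2\nu,h+\delta)+P(\mu_+,h-\delta).
\end{equation}
Combining the last three relations, we find for all small $\nu$
\begin{equation}
\Pi_+(\nu)\le\frac{4\nu^2}{Vq^2}.\label{lp}
\end{equation}
This contradicts Theorem~\ref{th1}.

(b) On $[\mu_-(h),\mu_+(h)]$, the function $P(\mu,h)-h^2/4V$ is affine and lies below the convex function $P_c$. The two agree on a closed interval. By (a), its upper end satisfies $\mu_c<\mu_+(h)$.

Suppose that equilibrium fields $h_\mu$ tend to $h$ along a sequence $\mu\downarrow\mu_c$. The case $-h$ is equivalent by symmetry. By continuity of the edges, $\mu$ and $\mu_c$ eventually lie on the plateau at field $h_\mu$. Then
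\begin{equation}
P_c(\mu)=P(\mu_c,h_\mu)-\frac{h_\mu^2}{4V}+\rho(\mu-\mu_c)\le P_c(\mu_c)+\rho(\mu-\mu_c)=P(\mu,h)-\frac{h^2}{4V}.
\end{equation}
This makes $h$ an equilibrium field above $\mu_c$, a contradiction.

(c) Let $e(h')=\sup_\mu[\mu\rho-P(\mu,h')]$. For every $h'$,
\begin{equation}
e(h')+\frac{h'^2}{4V}\ge\mu_c\rho-P_c(\mu_c),\label{tie}
\end{equation}
with equality at $h'=h$. Now let $h'$ be a limit point of $h_\mu$ as $\mu\downarrow\mu_c$. It is an equilibrium field at $\mu_c$, and $|h'|\ne|h|$ by (b). Any slope of $P(\cdot,h_\mu)$ at $\mu$ is also a slope of $P_c$ there. If the density does not jump, these slopes tend to $\rho$. Then $\rho$ is a slope of $P(\cdot,h')$ at $\mu_c$, and Eq.~\eqref{tie} is an equality for this $h'$ too. The concave function $\min_{h'}[e(h')+h'^2/4V]$ of $1/V$ therefore has a kink. It can have only countably many. $\square$

The condition $q\ne0$ can be removed for almost every chemical potential.

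\begin{corollary}\label{cor}
For each $J,U>0$ there is a set ${\cal Z}$ of Lebesgue measure zero with the following property. If $\mu\notin{\cal Z}$, then for no $V\in(0,U)$ does an equilibrium field lie on the particle or hole edge of a lobe.
\end{corollary}

\emph{Proof.} The insulating set is open, so there are countably many lobes. Let ${\cal Z}$ consist of the values taken by their edges at points where the derivative vanishes or does not exist. The values at zeros of the derivative form a null set by the one-dimensional Sard lemma. The points without a derivative form a null set, and a locally Lipschitz function maps null sets to null sets. Now apply Theorem~\ref{th2}(a). $\square$

\section{Discussion}
\label{secdisc}

We have shown that a CDW-SS boundary in 2D cannot be a line of continuous density-driven transitions, unless the derivative of the gap edge with respect to the cavity field vanishes or fails to exist all along it. The statement holds at every hopping and does not depend on which phase lies beyond the boundary.

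Equation~\eqref{lp} shows why approximate treatments can find otherwise. A continuous transition requires a finite compressibility of $H(h)$ at the edge. In Gutzwiller theory the density generically leaves a plateau linearly in $\mu$, so this requirement can be met. The same is expected of any ansatz whose energy is a smooth function of finitely many amplitudes, such as that of Ref.~\cite{sen}. The exact compressibility is unbounded because the repulsion between added bosons is weakened by repeated scattering at long distances.

The results have three limits. First, they do not cover the tips, where the gap vanishes, so they are consistent with the continuous transitions found by QMC at commensurate density \cite{flottat,wang}. Second, they do not cover stationary points of an edge. The MI is an example, since its edges are even in $h$, and the MI-SF transition may remain continuous. Third, they concern the uniform grand canonical ground state. We have not proved that a supersolid exists, nor treated real-time dynamics.

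We also have no useful bound on the size of the jump. As a heuristic estimate only, dilute-gas theory \cite{fisher,schick} suggests $\Pi_+\propto m^*\nu^2\ln(1/\nu)$, where $m^*$ is the quasiparticle mass. Equation~\eqref{lp} would then fail below $\nu\sim\exp[-{\rm const}/(m^*Vq^2)]$. A jump on this scale can be hard to resolve on small lattices. The prediction can be tested by computing $q$ from $E(N\pm1)$ in a static staggered field, and then looking for a bimodal distribution of $|\delta n|$ where $m^*Vq^2$ is large. In an experiment, $|\delta n|$ is read from the light leaving the cavity \cite{landig}.

In conclusion, away from the lobe tips and the exceptional points described above, the density-wave insulator of 2D bosons in a cavity melts through a first-order transition before its gap closes.

\appendix

\section{Removal of the global interaction}
\label{appa}

We have $VN_0\Phi^2\le(V/2)\sum_xn_x^2$, and the hopping is bounded by $4J\hat N$. For $V<U$, the ground states of $H_c$ therefore have bounded density. Similarly $P_L(\mu,h)\le h^2/4U+O(1+|h|)$, so the maximum in Eq.~\eqref{pc} is attained in a bounded range of $h$. For every $h$,
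\begin{equation}
H_c=H(h)-\mu\hat N+\frac{N_0h^2}{4V}-VN_0\Big(\Phi-\frac h{2V}\Big)^2.\label{square}
\end{equation}
Dropping the last term shows that the ground state energy obeys $E_c\le N_0\min_h[h^2/4V-P_L(\mu,h)]$.

For the converse, choose a smooth real function $j$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}j(s-k)^2=1$. Put $j_k=j(\sqrt{N_0}\,\Phi-k)$. In the occupation basis, the matrix elements of $H_c-\sum_kj_kH_cj_k$ are those of the hopping multiplied by $\frac12\sum_k(\delta j_k)^2$, where $\delta j_k$ is the change of $j_k$ in the hop. A hop changes $\Phi$ by $2/N_0$, so this factor is $O(1/N_0)$. At bounded density the difference of the two operators is thus $O(1)$.

On the range of $j_k$, use Eq.~\eqref{square} with $h_k=2Vk/\sqrt{N_0}$. Its last term is then at least $-V$. For a ground state $\Psi$ of $H_c$ with definite particle number, we obtain
\begin{equation}
E_c\ge N_0\sum_k\|j_k\Psi\|^2\Big[\frac{h_k^2}{4V}-P_L(\mu,h_k)\Big]-O(1).
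\end{equation}
The weights $\|j_k\Psi\|^2$ sum to one, and the convex functions $P_L$ converge uniformly on compact sets. The two bounds on $E_c$ give Eq.~\eqref{pc}. They also show that the weights concentrate on fields near the maximizers.

\section{Spatial spread of an added boson}
\label{appb}

Here we prove Lemma~\ref{l2}(iii). First put $\mu$ at the center of the gap, and let ${\cal G}_t(x,y)$ be the time-ordered propagator for real $t$ of either sign. By Eq.~\eqref{sumrule}, its row and column sums are at most $C_0e^{-\Delta_L|t|/2}$.

For a real function $f$, let $N_f=\sum_zf(z)n_z$ and consider $\langle b_x(t)N_f(\tau)b_y^\dagger(0)\rangle$ as a function of $\tau$. It has equal limits at $\tau=\pm\infty$. It jumps by $f(y){\cal G}_t(x,y)$ at $\tau=0$ and by $-f(x){\cal G}_t(x,y)$ at $\tau=t$. Elsewhere its derivative is obtained by replacing $N_f$ with
\begin{equation}
[K,N_f]=J\sum_{(z,z')}[f(z)-f(z')]\,b_z^\dagger b_{z'},
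\end{equation}
where the sum runs over ordered pairs of neighbors. Since $\langle[K,N_f]\rangle=0$, we may subtract the disconnected term $D$. Integrating over $\tau$ and using Eq.~\eqref{ineq1}, we find
\begin{equation}
[f(x)-f(y)]\,{\cal G}_t(x,y)\le J\sum_{(z,z')}|f(z)-f(z')|\int d\tau\,{\cal G}_{t-\tau}(x,z)\,{\cal G}_\tau(z',y).
\end{equation}
Take $f(x)=e^{\kappa|x-y|}$, so that $|f(z)-f(z')|\le(e^\kappa-1)f(z')$, and sum over $x$. The quantity $S=\sup_{t,y}\sum_xe^{\kappa|x-y|}{\cal G}_t(x,y)$ is finite for finite $L$ and obeys
\begin{equation}
S\le C_0+\frac{16JC_0}{\Delta_L}(e^\kappa-1)S.
\end{equation}
Choosing $e^\kappa-1=\Delta_L/(32JC_0)$ gives $S\le2C_0$. Moving $\mu$ to the edge multiplies the propagator by $e^{\Delta_Lt/2}$. Hence, for $t\ge0$,
\begin{equation}
\sum_xe^{\kappa|x-y|}G_t(x,y)\le2C_0e^{\Delta_Lt/2}.\label{ballistic}
\end{equation}

We next improve this ballistic bound to a diffusive one. Let ${\cal T}_n$ be the Chebyshev polynomials, and let $Y_t$ be a simple random walk on the integers after $t$ steps. The identity $s^t=\mathbb E\,{\cal T}_{|Y_t|}(s)$ gives
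\begin{equation}
G_t=\mathbb E\,{\cal P}_{|Y_t|},\qquad{\cal P}_n(x,y)=\langle b_x{\cal T}_n(e^{-K})b_y^\dagger\rangle .
\end{equation}
Let $f$ now be real with $|f(x)-f(y)|\le|x-y|$, and consider $e^{\zeta f}{\cal P}_ne^{-\zeta f}$ for complex $\zeta$.

For ${\rm Re}\,\zeta=0$ its norm is at most $\|G_0\|\le C_0$, because $|{\cal T}_n|\le1$ on $[0,1]$. For ${\rm Re}\,\zeta=\kappa$, expand ${\cal T}_n$ in powers. The absolute values of its coefficients sum to at most $3^n$. Equation~\eqref{ballistic} and the Schur test then bound the norm by $2C_0e^{\omega\kappa n}$, where $\omega=(\ln3+\Delta_L/2)/\kappa$. By the three-lines theorem, the norm at $\zeta=\theta\in[0,\kappa]$ is at most $2C_0e^{\omega\theta n}$. Averaging over the walk gives
\begin{equation}
\|e^{\theta f}G_te^{-\theta f}\|\le2C_0\,\mathbb E\,e^{\omega\theta|Y_t|}\le4C_0e^{\omega^2\theta^2t/2}.
\end{equation}

Set $\theta=\kappa/\sqrt t$, and let $f$ be the distance to a square $\Lambda$ of side $2\lceil\sqrt t\,\rceil$. Take the matrix element between $e^{-\theta f/2}$ and the indicator function of $\Lambda$. Both have squared norm at most $Ct$. Since $f(x)\ge|x-y|-4\lceil\sqrt t\,\rceil$ for $y\in\Lambda$, we get
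\begin{equation}
\sum_{y\in\Lambda}\sum_xe^{\theta|x-y|/2}G_t(x,y)\le Ct.
\end{equation}
The inner sum depends only on the sublattice of $y$, and $\Lambda$ contains at least $2t$ sites of each. Therefore $\sum_re^{\kappa|r|/(2\sqrt t)}\gamma_t(r)\le C$, which implies the moment bounds.

\section{Zeros of the generating polynomial}
\label{appc}

Represent states by polynomials, with $b_x^\dagger=z_x$ and $b_x=\partial/\partial z_x$. Allow two more variables $\zeta$ and $\zeta'$. Call a polynomial \emph{stable} if it vanishes identically, or if it has no zero when all its variables have positive real part. By Hurwitz's theorem, limits of stable polynomials of bounded degree are stable.

Let $g\not\equiv0$ be stable, and fix all variables except $z=z_x$ in the right half-plane. The zeros $r_1,\dots,r_d$ of $g$ in $z$ then have ${\rm Re}\,r_j\le0$. Thus $\partial_zg/g=\sum_j(z-r_j)^{-1}$ has nonnegative real part for ${\rm Re}\,z>0$. The following operations preserve stability.

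(1) \emph{Hopping and potential terms.} For $\epsilon>0$, the operator $e^{\epsilon b_x^\dagger b_y}$ substitutes $z_y\to z_y+\epsilon z_x$. For real $\epsilon$, the operator $e^{\epsilon n_x}$ multiplies $z_x$ by a positive number.

(2) \emph{Repulsion.} For $k$ larger than the degree of $g$, the quantities
\begin{equation}
\frac{(k+z\partial_z)g}{zg}=\frac kz+\frac{\partial_zg}g,\qquad
\frac{z(k-z\partial_z)g}g=(k-d)z+\sum_{r_j\ne0}\Big(\frac1z-\frac1{r_j}\Big)^{-1}
\end{equation}
have positive real part. Hence $1-n_x^2/k^2$ preserves stability. So does $e^{-\epsilon n_x^2}=\lim_{k\to\infty}(1-n_x^2/k^2)^{\lfloor\epsilon k^2\rfloor}$ for $\epsilon>0$.

(3) \emph{Sources.} Both $\sum_xz_x$ and $(ag)/g$ have nonnegative real part, so neither can equal $-1/\zeta$ or $-1/\zeta'$. Thus $1+\zeta a^\dagger$ and $1+\zeta a$ preserve stability, and likewise with $\zeta'$. So do $a^\dagger$, $a$ and setting all $z_x=0$, which are limiting cases.

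By (1), (2) and the Trotter formula, $e^{-\tau K}$ preserves stability for $\tau\ge0$. By the Perron-Frobenius theorem, $\Omega$ is the normalized limit of $e^{-\tau K}a^{\dagger N}|0\rangle$ as $\tau\to\infty$. It is therefore stable. Taking the scalar product with $\Omega$ preserves stability too, since it is the normalized limit of applying $a^Ne^{-\tau K}$ and setting all $z_x=0$. Consequently
\begin{equation}
\langle(1+\zeta'a)^ne^{-TK}(1+\zeta a^\dagger)^n\rangle=F_n(\zeta\zeta';T)
\end{equation}
is stable. It equals $1$ at the origin, so it does not vanish identically. The product $\zeta\zeta'$ takes every complex value outside $(-\infty,0]$. All zeros of $F_n$ are thus real and negative. The same proof applies with $a$ and $a^\dagger$ exchanged.

\end{document}
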